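\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{dfe}{Definition}[section]
\newtheorem{lem}[dfe]{Lemma}
\newtheorem{theo}[dfe]{Theorem}
\newtheorem{ex}[dfe]{Example}
\newtheorem{cor}[dfe]{Corollary}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}

\title{Commutative association schemes with a connected relation of small valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babai conjectured that the largest valency of a primitive association scheme is bounded by a function of its smallest nontrivial valency. We study this problem for commutative schemes, assuming only that the scheme contains a connected graph $\Gamma$ of valency $k$. We prove that the scheme has at most $\binom{D+k}{k}$ relations, where $D$ is the diameter of $\Gamma$. We also prove that all valencies are bounded in terms of $k$ and $s$ as soon as $\Gamma$ has one set $F$ of at most $s$ vertices with fewer than $|F|$ edges leaving it. This establishes the conjecture for commutative schemes of subexponential growth and for commutative Schur rings over solvable groups of bounded derived length. The case in which all small sets expand remains open.
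\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Sims' conjecture says that the order of a point stabilizer in a finite primitive permutation group is bounded in terms of any nontrivial subdegree. Cameron-Praeger-Saxl-Seitz~\cite{CPSS} proved it using the classification of finite simple groups. Its combinatorial counterpart is \emph{Babai's conjecture} \cite[Conjecture~11.1]{BDKM}: there is a function $f$ such that every primitive association scheme satisfies
\[
k_{\max}\le f(k_{\min}),
\]
where $k_{\max}$ and $k_{\min}$ are the largest and the smallest nontrivial valency.

For $P$-polynomial schemes this follows from the proof of the Bannai-Ito conjecture by Bang-Dubickas-Koolen-Moulton~\cite{BDKM}. Relations of valency three were studied by Yamazaki~\cite{Yam} and Hirasaka~\cite{Hir}. For infinite schemes with finite valencies, the $P$-polynomial case was determined by Macpherson~\cite{Mac} and Ivanov~\cite{Iv}, and Monod~\cite{Mon,Mon2} has studied the structure of general Gelfand pairs. We know of no earlier result on the conjecture for commutative schemes of arbitrary valency that assumes neither a group nor a polynomial ordering.

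Let $\X$ be a finite commutative association scheme, and let $\Gamma$ be a connected graph of valency $k$ whose edge set is a union of relations of $\X$. If $\X$ is primitive, such a graph exists with $k\le 2k_{\min}$. This paper has three main results, none of which assumes primitivity.

\begin{enumerate}[label=$(\roman*)$]
\item At most $\binom{n+k}{k}$ relations occur between vertices at distance at most $n$ in $\Gamma$ (Corollary~\ref{cor:ball}).
\item For each $K$ there is a radius $\rho(k,K)$ with the following property. If the relations occurring within that radius have valency at most $K$, then all valencies are bounded in terms of $k$ and $K$ (Theorem~\ref{thm:local}).
\item If some set $F$ of at most $s$ vertices has fewer than $|F|$ edges leaving it, then all valencies are bounded in terms of $k$ and $s$ (Theorem~\ref{thm:main}).
\end{enumerate}

We do not prove Babai's conjecture for all commutative schemes. Result (iii) proves it except when all small sets of $\Gamma$ expand. The constants in (ii) and (iii) come from compactness and are not effective.

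The paper is organized as follows. Section~\ref{sec:pre} fixes notation. In Section~\ref{sec:count} we label relations by monomials and prove (i). In Section~\ref{sec:val} we treat infinite schemes. There we construct a multidegree obeying a leading term rule and apply to it the monotonicity argument of Ivanov~\cite{Iv}. Section~\ref{sec:finite} contains the proofs of (ii) and (iii) and two applications. Section~\ref{sec:further} discusses what remains.

\section{Preliminaries}
\label{sec:pre}

\subsection{Association schemes with finite valencies}

We refer to Bannai-Ito~\cite{BI} for the basic theory. All schemes $\X=(X,\{R_\alpha\}_{\alpha\in\I})$ are commutative. The sets $X$ and $\I$ may be infinite, but every valency $k_\alpha$ is finite. We call the elements of $\I$ \emph{classes}. We write $e$ for the identity class, $\alpha^*$ for the transpose of $\alpha$, $A_\alpha$ for its adjacency matrix, and $r(x,z)$ for the class of the pair $(x,z)$. Commutativity gives $k_{\alpha^*}=k_\alpha$.

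Put $\alpha\beta:=\{\gamma\mid p^\gamma_{\alpha\beta}\neq0\}$, and extend this product to subsets of $\I$. It is associative and commutative. If $\gamma\in\alpha\beta$, then $\alpha\in\gamma\beta^*$ and $k_\gamma\le k_\alpha k_\beta$.

\begin{lem}
\label{lem:ends}
Let $r(o,z)=\eta$ and $\alpha\in\I$. The multisets
\[
\{r(o,z')\mid r(z,z')=\alpha\}\quad\text{and}\quad\{r(o',z)\mid r(o',o)=\alpha\}
\]
are equal and depend only on $\eta$ and $\alpha$. Their underlying set is $\eta\alpha$.
\end{lem}

\begin{proof}
The multiplicities of $\gamma$ are $p^\eta_{\gamma\alpha^*}$ and $p^\eta_{\alpha^*\gamma}$, respectively.
\end{proof}

\subsection{Generating graphs}

\begin{dfe}
A \emph{generating graph} of $\X$ is a connected graph $\Gamma$ on $X$ with edge set $\bigcup_{\alpha\in\Delta}R_\alpha$, where $\Delta=\Delta^*$ is a finite subset of $\I\setminus\{e\}$. Its valency is $k=\sum_{\alpha\in\Delta}k_\alpha$.
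\end{dfe}

We write $B(x,n)$ for a ball of $\Gamma$, and $b(F)$ for the number of edges with exactly one end in $F\subset X$. Two classes $\eta,\gamma$ are \emph{adjacent} if $\gamma\in\eta\Delta$. This makes $\I$ a connected graph, whose distance we denote by $\partial$. The \emph{length} $|\alpha|:=\partial(e,\alpha)$ is the distance in $\Gamma$ between the points of any pair in $R_\alpha$. If $\gamma\in\eta\alpha$, then $\partial(\eta,\gamma)\le|\alpha|$.

\section{A polynomial bound for the number of classes}
\label{sec:count}

\begin{theo}
\label{thm:count}
Let $\Theta$ be a finite set of classes, not necessarily closed under transposition, and let $k=\sum_{\alpha\in\Theta}k_\alpha$. Then for every class $\eta$ and every $n\ge0$,
\[
|\eta\,\Theta^n|\le\binom{n+k-1}{n}.
\]
\end{theo}

\begin{proof}
Let $r(o,z)=\gamma$, and let $z_1,\ldots,z_k$ be the points with $r(z,z_j)\in\Theta$, in any order. We call $(\gamma_1,\ldots,\gamma_k)$, where $\gamma_j=r(o,z_j)$, a \emph{frame} at $\gamma$. Its entries exhaust $\gamma\Theta$.

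Fix $i$. By Lemma~\ref{lem:ends} there is a point $o'$ with $r(o',o)\in\Theta$ and $r(o',z)=\gamma_i$. Then the classes $\gamma'_j:=r(o',z_j)$ form a frame at $\gamma_i$, and
\begin{equation}
\label{eq:frame}
\gamma'_j\in\gamma_j\Theta\qquad(j=1,\ldots,k).
\end{equation}
For each frame and each $i$, choose one such new frame.

Starting from a frame at $\eta$, each word $w$ in the letters $1,\ldots,k$ now determines a class $c(w)$ together with a frame at it. Every class of $c(w)\Theta^m$ is of the form $c(ww')$ with $w'$ of length $m$.

For $\gamma\in\eta\Theta^n$, let $w$ be the lexicographically least word of length $n$ with $c(w)=\gamma$. Suppose that $w=w_1\,i\,j\,w_2$ with $i>j$. By \eqref{eq:frame}, $c(w_1ij)\in c(w_1j)\Theta$. Hence $\gamma=c(w_1jw_3)$ for some word $w_1jw_3$ of length $n$, contradicting minimality. So $w$ is nondecreasing, that is, it is a monomial of degree $n$ in $k$ variables.
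\end{proof}

Taking $\Theta=\Delta\cup\{e\}$ and $\eta=e$ gives the following.

\begin{cor}
\label{cor:ball}
If $\X$ has a generating graph $\Gamma$ of valency $k$, then at most $\binom{n+k}{k}$ classes have length at most $n$. If $\Gamma$ is finite of diameter $D$, then $|\I|\le\binom{D+k}{k}$, and $\Gamma$ has at most this many distinct eigenvalues.
\end{cor}

\begin{ex}
In the scheme of the group $\Z^k$, equality holds in Theorem~\ref{thm:count} when $\Theta$ is the standard basis. Now fuse the classes under the cyclic shift of coordinates. Then $\Theta$ becomes a single class of valency $k$, and $|\Theta^n|\ge\frac1k\binom{n+k-1}{n}$.
\end{ex}

\begin{Rem}
For abelian groups, Corollary~\ref{cor:ball} is the classical count used by Wong-Coppersmith~\cite{WC}. Property \eqref{eq:frame} is a weak form of Ricci flatness in the sense of Chung-Yau~\cite{CY}. Here it holds for the graph on $\I$, although it may fail for $\Gamma$.
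\end{Rem}

\section{Valuations of infinite schemes}
\label{sec:val}

Throughout this section $\X$ has a generating graph $\Gamma$ of valency $k$. Our aim is the following dichotomy.

\begin{theo}
\label{thm:infinite}
Either the valencies of $\X$ are bounded, or $b(F)\ge|F|$ for every finite set $F\subset X$.
\end{theo}

The distance scheme of the $3$-regular tree shows that $|F|$ cannot be replaced by $c|F|$ with $c>1$.

\subsection{Valuations and ideals}

\begin{dfe}
A \emph{valuation} is a map $v$ from $\I$ to a totally ordered abelian group such that
\begin{equation}
\label{eq:val}
\max_{\gamma\in\alpha\beta}v(\gamma)=v(\alpha)+v(\beta)\qquad(\alpha,\beta\in\I).
\end{equation}
We put $\alpha\star\beta:=\{\gamma\in\alpha\beta\mid v(\gamma)=v(\alpha)+v(\beta)\}$. A nonempty set $C\subset\I$ with $C\star\I\subset C$ is called an \emph{ideal}.
\end{dfe}

Condition \eqref{eq:val} is the leading term rule for multivariate $P$-polynomial schemes of Bannai-Kurihara-Zhao-Zhu~\cite{BKZZ}, except that $v$ need not be injective. The product $\star$ is associative and commutative, and $\alpha\star\beta$ is never empty. If $C$ and $C'$ are ideals, then $C\star C'$ is an ideal contained in both. So the ideals form a filter base. We abbreviate $v(r(x,z))$ to $v(x,z)$.

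Suppose that $r(o_1,z)\in r(o_1,o)\star r(o,z)$. Since $v(o_1,z')\le v(o_1,o)+v(o,z')$, every point $z'$ satisfies
\begin{equation}
\label{eq:mono}
v(o_1,z')-v(o_1,z)\le v(o,z')-v(o,z).
\end{equation}
Equality holds if and only if $r(o_1,z')\in r(o_1,o)\star r(o,z')$.

For $r(o,z)=\eta$, let $M(\eta)$ be the multiset of the $k$ \emph{increments} $v(o,z')-v(o,z)$, where $z'$ runs over the neighbours of $z$. By Lemma~\ref{lem:ends}, we get the same multiset by moving $o$ instead of $z$.

\begin{dfe}
A valuation is \emph{tame} if it takes values in some lexicographically ordered $\Z^d$, and $M(\eta)$ takes only finitely many values on some ideal.
\end{dfe}

Let $v$ be tame. In such an ideal, choose $\eta_0$ for which the sum of the elements of $M(\eta_0)$ is least. By \eqref{eq:mono}, $M(\eta)$ is a constant multiset $M$ on the ideal $C:=\eta_0\star\I$. We call the rank of the group generated by $M$ the \emph{rank} of $v$. It is at most $k$, and it does not depend on $C$, since any two ideals meet. The zero valuation is tame.

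From now on, \emph{$v$ is a tame valuation of the largest possible rank.} Let $\Sigma$ be the underlying set of $M$, and let $n_\lambda$ be the multiplicity of $\lambda$ in $M$.

As $M(\eta)$ is constant on $C$, inequality \eqref{eq:mono} is an equality in the first of the following situations. The second is its mirror image.
\begin{enumerate}[label=$(\mathrm{S}\arabic*)$]
\item\label{S1} If $r(o,z)\in C$, $r(o_1,z)\in r(o_1,o)\star r(o,z)$, and $z'$ is a neighbour of $z$, then $r(o_1,z')\in r(o_1,o)\star r(o,z')$. The increments from $z$ to $z'$ seen from $o$ and from $o_1$ agree.
\item\label{S2} If $r(o,u)\in C$, $r(o,z)\in r(o,u)\star r(u,z)$, and $o'$ is a neighbour of $o$, then $r(o',z)\in r(o',u)\star r(u,z)$.
\end{enumerate}

Put $D_0:=C\star C$. Let $D_n$ be the set of classes $\eta$ such that every class within distance $n$ of $\eta$ lies in $D_0$. Finally, put
\[
T_\lambda(\eta):=\{\gamma\in\eta\Delta\mid v(\gamma)=v(\eta)+\lambda\}.
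\]

\begin{lem}
\label{lem:deep}
The following hold for all $\alpha\in\I$ and $\lambda,\mu\in\Sigma$.
\begin{enumerate}[label=$(\roman*)$]
\item $T_\lambda(\alpha\star\eta)\subset\alpha\star T_\lambda(\eta)$ for $\eta\in D_0$, with equality if $\eta\in D_1$.
\item Each $D_n$ is an ideal, and $D_n\star D_0\subset D_{n+1}$. Moreover $\Sigma=-\Sigma$.
\item $T_\lambda T_\mu(\eta)=T_\mu T_\lambda(\eta)$ for $\eta\in D_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The inclusion is \ref{S1}. For the converse let $\eta\in D_1$, $\gamma\in T_\lambda(\eta)$ and $\gamma_1\in\alpha\star\gamma$. Choose points with $r(o_1,o)=\alpha$, $r(o,z')=\gamma$ and $r(o_1,z')=\gamma_1$, and a neighbour $z$ of $z'$ with $r(o,z)=\eta$. Since $\gamma\in C$, \ref{S1} gives $r(o_1,z)\in\alpha\star\eta$ and $\gamma_1\in T_\lambda(r(o_1,z))$.

(ii) Suppose that $D_n$ is an ideal. By (i), $(\alpha\star\eta)\Delta\subset\alpha\star(\eta\Delta)$ for $\eta\in D_0$. The right-hand side lies in $D_n$ if $\eta\in D_{n+1}$, and also if $\alpha\in D_n$. This proves the first two assertions by induction. If $\eta\in D_1$ and $\gamma\in T_\lambda(\eta)$, then $\gamma\in C$ and $\eta\in T_{-\lambda}(\gamma)$, so $-\lambda\in\Sigma$.

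(iii) Let $\gamma_1\in T_\lambda(\eta)$ and $\gamma_2\in T_\mu(\gamma_1)$. Choose $o,u,z$ with $r(o,z)=\eta\in r(o,u)\star r(u,z)$ and $r(o,u),r(u,z)\in C$. By Lemma~\ref{lem:ends} there are a neighbour $o'$ of $o$ with $r(o',z)=\gamma_1$ and a neighbour $z'$ of $z$ with $r(o',z')=\gamma_2$. By \ref{S2}, $r(o',z)\in r(o',u)\star r(u,z)$. Hence, by \ref{S1}, the increment from $z$ to $z'$ is the same whether seen from $o'$, from $u$ or from $o$. Thus $r(o,z')\in T_\mu(\eta)$ and $\gamma_2\in T_\lambda(r(o,z'))$.
\end{proof}

\subsection{A semiring of correspondences}

Put $U_\alpha(\eta):=\alpha\star\eta$. Let $\T$ be the set of multivalued maps obtained from the $U_\alpha$ and the $T_\lambda$ $(\lambda\in\Sigma)$ by finitely many unions and compositions. We identify two maps if they agree on some $D_n$. Each map moves classes a bounded distance, so composition respects this identification. By Lemma~\ref{lem:deep}, $\T$ is a countable commutative semiring with unit $\id=U_e$.

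We have
\begin{equation}
\label{eq:UT}
U_\alpha U_\beta=\bigcup_{\gamma\in\alpha\star\beta}U_\gamma,
\qquad
U_\eta T_\lambda=\bigcup_{\gamma\in T_\lambda(\eta)}U_\gamma\quad(\eta\in D_1).
\end{equation}
The second identity holds because $\eta\star T_\lambda(\theta)=T_\lambda(\eta\star\theta)=\theta\star T_\lambda(\eta)$ for $\theta\in D_1$.

For $S\in\T$ define
\[
\|S\|:=\lim_{n\to\infty}\max\{\partial(\eta,\gamma)\mid\eta\in D_n,\ \gamma\in S(\eta)\}.
\]
Then $\|SS'\|\le\|S\|+\|S'\|$ and $\|S\cup S'\|=\max\{\|S\|,\|S'\|\}$. The element $\widehat S:=(\id\cup\bigcup_\lambda T_\lambda)^{\|S\|}$ satisfies $S\subset\widehat S$ and $\id\subset\widehat SS$.

By Dickson's lemma, there are only finitely many minimal nonempty multisets $\{\lambda_1,\ldots,\lambda_j\}$ of elements of $\Sigma$ with sum zero. Let $Z\in\T$ be the union of $\id$ and the corresponding products $T_{\lambda_1}\cdots T_{\lambda_j}$. The map $Z$ preserves $v$. A multiset of size at most $m$ with sum zero splits into at most $m$ minimal ones, and the $T_\lambda$ commute. So for each $m$ there is an $n$ such that
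\begin{equation}
\label{eq:steinitz}
\eta\in D_n,\quad \partial(\eta,\gamma)\le m,\quad v(\gamma)=v(\eta)
\ \Longrightarrow\ \gamma\in Z^m(\eta).
\end{equation}
Put $\zeta:=\lim_m\|Z^m\|/m\ge0$. We shall show that $\zeta=0$.

A \emph{character} of $\T$ is a map $h\colon\T\to\R$ with
\[
h(SS')=h(S)+h(S'),\qquad h(S\cup S')=\max\{h(S),h(S')\}.
\]
Write $h(\alpha):=h(U_\alpha)$. By \eqref{eq:UT}, $(v,h)$ is a valuation for the lexicographic order, and every $D_n$ is an ideal for it. Also by \eqref{eq:UT},
\begin{equation}
\label{eq:eigen}
\max_{\gamma\in S(\eta)}h(\gamma)=h(\eta)+h(S)
\end{equation}
for $S=T_\lambda$ and $\eta\in D_1$. By iteration, the same holds for $S=Z$ and $\eta$ in a suitable $D_n$. In particular, $|h(\gamma)-h(\eta)|$ is bounded over adjacent classes $\eta,\gamma\in D_1$.

The next proof is the smoothing argument for seminorms (cf.~\cite[Chapter~1]{Ber}), written additively.

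\begin{lem}
\label{lem:char}
There is a character $h$ with $h(Z)=\zeta$.
\end{lem}

\begin{proof}
Call $p\colon\T\to\R$ \emph{admissible} if
\begin{gather*}
p(S)\le\|S\|,\qquad p(S^m)=m\,p(S)\quad(m\ge0),\\
p(SS')\le p(S)+p(S'),\qquad p(S\cup S')=\max\{p(S),p(S')\}.
\end{gather*}
Such a $p$ satisfies $p(S)\ge-\|\widehat S\|$. The function $p_0(S):=\lim_m\|S^m\|/m$ is admissible. For the last condition, use $(S\cup S')^m=\bigcup_jS^jS'^{\,m-j}$.

Given an admissible $p$ and $Q\in\T$, put
\[
p_Q(S):=\lim_{n\to\infty}\bigl(p(Q^nS)-n\,p(Q)\bigr).
\]
The sequence is nonincreasing and bounded below by $-\|\widehat S\|$. It follows directly that $p_Q$ is admissible, that $p_Q\le p$, and that $p_Q(QS)=p(Q)+p_Q(S)$ for all $S$. Moreover, if $p(Q'S)=c+p(S)$ for all $S$, then the same identity holds for $p_Q$.

Enumerate $\T$ beginning with $Z$, and apply these operations successively to $p_0$. The decreasing limit is the required character.
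\end{proof}

\begin{lem}
\label{lem:integer}
If $\zeta>0$, then there is a character $h'\colon\T\to\Z$ with $h'(Z)>0$.
\end{lem}

\begin{proof}
Take $h$ as in Lemma~\ref{lem:char} and put $w:=(v,h)$. Write $\star_w$ for the product associated with $w$. In this proof, limits over $\eta$ are taken along the ideals of $w$.

Fix a class $\alpha$. For $r(o,z)=\eta\in D_{|\alpha|+1}$, let $M_\alpha(\eta)$ be the multiset of the increments $w(o,z')-w(o,z)$ with $r(z,z')=\alpha$. Let $s_\alpha(\eta)$ be the sum of their $h$-components. The function $s_\alpha$ is bounded; let $s_\alpha^*$ be its infimum.

Replace $\eta$ by a class in $\eta\star_w\I$. The $v$-component of each increment is unchanged, by \ref{S1} applied along a shortest path from $z$ to $z'$. The $h$-component does not increase, by \eqref{eq:mono} for $w$. Since any two ideals meet, we obtain three facts:
\begin{itemize}
\item the multiset of $v$-components is constant on $D_{|\alpha|+1}$;
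\item $s_\alpha(\eta)\to s^*_\alpha$, and $M_\alpha(\eta)$ converges to a multiset $M_\alpha$;
\item if $s_\alpha(\eta)\le s_\alpha^*+\varepsilon$, then $M_\alpha(\eta)$ is within $\varepsilon$ of $M_\alpha$.
\end{itemize}

We claim that, for each fixed $\beta$, also $s_\alpha(\gamma)\to s_\alpha^*$ uniformly over $\gamma\in\eta\beta$. Let $E\subset D_{|\alpha|+|\beta|+1}$ be an ideal of $w$ on which $s_\alpha\le s^*_\alpha+\varepsilon$ and $s_\beta\le s^*_\beta+\varepsilon$. Let $\eta\in E\star_wE$ and $\gamma\in\eta\beta$. Choose points with
\[
r(o,z)=\eta\in r(o,u)\star_wr(u,z),\quad r(o,u),r(u,z)\in E,\quad r(z,z')=\beta,\quad r(o,z')=\gamma .
\]
The increments from $z$ to $z'$ seen from $o$ and from $u$ differ by at most $(0,\varepsilon)$. Hence $w(o,z')\ge w(o,u)+w(u,z')-(0,\varepsilon)$. So every $o'$ with $r(o',o)=\alpha$ satisfies
\[
w(o',z')-w(o,z')\le w(o',u)-w(o,u)+(0,\varepsilon).
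\]
By Lemma~\ref{lem:ends}, the differences on the two sides run over $M_\alpha(\gamma)$ and $M_\alpha(r(o,u))$. Their $v$-components have the same sum, so they agree term by term. Therefore $s_\alpha(\gamma)\le s_\alpha^*+(k_\alpha+1)\varepsilon$, which proves the claim.

It follows that for every $S\in\T$ the set $\{h(\gamma)-h(\eta)\mid\gamma\in S(\eta)\}$ converges to a finite set $J(S)\subset\R$. Indeed, for $U_\alpha$ and $T_\lambda$ this is the convergence of the $M_\alpha(\eta)$, and the claim allows us to compose. Thus
\[
J(SS')=J(S)+J(S'),\qquad J(S\cup S')=J(S)\cup J(S').
\]
Since $S\subset\widehat S$, every $J(S)$ lies in the finitely generated group $L\subset\R$ generated by the sets $J(T_\lambda)$. By \eqref{eq:eigen}, $\zeta\in J(Z)$. Choose a homomorphism $\pi\colon L\to\Z$ with $\pi(\zeta)>0$, and put $h'(S):=\max\pi(J(S))$.
\end{proof}

\begin{lem}
\label{lem:zeta}
We have $\zeta=0$.
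\end{lem}

\begin{proof}
Otherwise take $h'$ as in Lemma~\ref{lem:integer}. The valuation $v':=(v,h')$ is tame, because its increments on $D_2$ are bounded integer vectors. Its stable multiset $M'$ projects onto $M$.

Apply Lemma~\ref{lem:deep}(ii) to both $v$ and $v'$. We find a class $\eta$ that satisfies \eqref{eq:eigen} for $h'$ and $Z$, and such that the increments of $v'$ form the multiset $M'$ at every class of an arbitrarily large ball about $\eta$. Some $\gamma\in Z(\eta)$ has $v'(\gamma)-v'(\eta)=(0,h'(Z))\neq0$, and this vector is a sum of elements of $M'$. So $v'$ has larger rank than $v$, a contradiction.
\end{proof}

\subsection{Proof of the dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Suppose first that $n_\lambda>n_{-\lambda}$ for some $\lambda\in\Sigma$. Let $F\subset X$ be finite. Since every $D_n$ is nonempty, there is a point $o$ with $r(o,z)\in D_0$ for all $z\in F$. Draw an arrow from $z$ to a neighbour $z'$ whenever $v(o,z')-v(o,z)=\lambda$. Each point of $F$ has $n_\lambda$ outgoing and $n_{-\lambda}$ incoming arrows. Hence $b(F)\ge(n_\lambda-n_{-\lambda})|F|\ge|F|$.

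Now suppose that $n_\lambda=n_{-\lambda}$ for all $\lambda$. By Lemma~\ref{lem:zeta} there is an $m\ge1$ with $\|Z^{m+1}\|\le m$. Put
\[
[\eta]:=\{\gamma\mid\partial(\eta,\gamma)\le m,\ v(\gamma)=v(\eta)\},\qquad
\kappa(\eta):=\sum_{\gamma\in[\eta]}k_\gamma .
\]
By \eqref{eq:steinitz}, $[\eta]\subset Z^m(\eta)\subset Z^{m+1}(\eta)\subset[\eta]$ on some $D_n$. Thus $Z^j=Z^m$ in $\T$ for all $j\ge m$. Using \eqref{eq:steinitz} again, we find $N\ge m$ with the following property: if $\eta\in D_N$, $\partial(\eta,\gamma)\le m+2$ and $v(\gamma)=v(\eta)$, then $\gamma\in[\eta]$.

Let $\eta,\gamma\in D_N$ with $\gamma\in T_\lambda(\eta)$. Then $T_\lambda([\eta])\subset[\gamma]$ and $T_{-\lambda}([\gamma])\subset[\eta]$. Fix a point $o$, and count the adjacent pairs $(z,z')$ with $r(o,z)\in[\eta]$ and $r(o,z')\in[\gamma]$. We get $\kappa(\eta)n_\lambda=\kappa(\gamma)n_{-\lambda}$. Hence $\kappa$ is constant along every path in $D_N$.

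Fix $\theta\in D_N$ and put $N':=N+|\theta|$. If $\eta\in D_{N'}$, then every class of $\eta\star\theta$ lies in $D_{N'}$ and is joined to $\eta$ inside $D_N$. So $\kappa=\kappa(\eta)$ on $\eta\star\theta^{\star j}$ for every $j$, where $\theta^{\star j}$ is the $j$-th power for $\star$.

Let $\eta,\eta'\in D_{N'}$, and choose $\beta\in\theta^{\star j}$. By Lemma~\ref{lem:deep}(ii), $\beta\in D_{N+j-1}$. For $j>\max\{|\eta|,|\eta'|\}$, all classes of $\eta\star\beta$ and $\eta'\star\beta$ are therefore joined to $\beta$ inside $D_N$. Hence $\kappa(\eta)=\kappa(\beta)=\kappa(\eta')$. So $\kappa$ has a constant value $\kappa_0$ on $D_{N'}$.

Finally, fix $\eta\in D_{N'}$. For an arbitrary class $\alpha$, choose $\gamma\in\alpha\star\eta\subset D_{N'}$. Then $\alpha\in\gamma\eta^*$, and $k_\alpha\le k_\gamma k_\eta\le\kappa_0^2$.
\end{proof}

\section{Bounds for the valencies of finite schemes}
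\label{sec:finite}

\subsection{Limits of finite schemes}
\label{sec:limit}

Let $\X_n$ be finite schemes with generating graphs of valency $k$ and base points $x_n$. For each $\rho$, consider the ball $B(x_n,\rho)$ with its pairs labelled by their classes, together with the intersection numbers of these classes. Up to renaming, there are finitely many possibilities for these data.

By a diagonal argument we may pass to a subsequence along which the data are eventually constant for every $\rho$, with compatible identifications. The union of the balls is then a commutative scheme $\X_\infty$ with finite valencies and a generating graph of valency $k$. We call it a \emph{limit} of the $\X_n$, and write $\I_\infty$ for its set of classes.

\subsection{A local-to-global principle}

\begin{theo}
\label{thm:local}
For all $k$ and $K$ there are $\rho$ and $K'$ with the following property. Let $\X$ be a finite commutative scheme with a generating graph of valency $k$. If $k_\alpha\le K$ whenever $|\alpha|\le\rho$, then $k_\alpha\le K'$ for all $\alpha$.
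\end{theo}

The proof shows that a positive proportion of the spectrum lies in eigenspaces of bounded dimension. It uses the entropy method (cf.~\cite{BDKY,Oz}), the flat extension idea of Curto-Fialkow~\cite{CF}, and the integrality argument of L\"uck~\cite{Luck}. We give all the details.

\begin{proof}
Suppose not. Then there are finite schemes $\X_n$ whose largest valencies tend to infinity, and which have a limit $\X_\infty$ with all valencies at most $K$. Below, $n$ is always large compared with the other parameters.

\emph{Step 1: spherical functions.}
Let $E$ be a primitive idempotent of $\X_n$, of rank $m_E$. The matrix $\Phi:=(|X_n|/m_E)E$ has entries $\varphi_E(r(x,z))$, where $k_\alpha\varphi_E(\alpha)$ is the eigenvalue of $A_{\alpha^*}$ on $E$. It is the Gram matrix of unit vectors $u_x$ that span a space of dimension $m_E$.

Give $E$ the weight $\mu_n(E):=m_E/|X_n|$. The orthogonality relations give
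\begin{equation}
\label{eq:orth}
\sum_E\mu_n(E)\,|\varphi_E(\alpha)|^2=1/k_\alpha .
\end{equation}
Regard $\varphi_E$ as a function from $\I_\infty$ to the closed unit disc, setting it equal to zero on classes not yet identified in $\X_n$. The space of such functions is compact and metrizable. Passing to a subsequence, we may assume that $\mu_n$ converges weakly to a probability measure $\mu$.

Let $A$ be the adjacency matrix of the generating graph, and let $P:=\frac12(I+A/k)$. Put
\[
\psi_t:=\sum_zP^t(x,z)\,|\Phi(x,z)|^2,\qquad
Q_{x,t}:=\sum_zP^t(x,z)\,\langle\,\cdot\,,u_z\rangle u_z .
\]
The number $\psi_t$ is independent of $x$ and is a continuous function of $\varphi_E$. It is nonincreasing in $t$, because $\Phi\circ\overline\Phi$ is positive semidefinite and commutes with $P$, whose eigenvalues lie in $[0,1]$. The operator $Q_{x,t}$ is positive semidefinite, and
\begin{equation}
\label{eq:Q}
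\tr Q_{x,t}=1,\qquad \tr Q_{x,t}^2=\psi_{2t},\qquad Q_{x,t}u_x=\psi_tu_x .
\end{equation}
For the last identity, note that $P^t\circ\Phi$ lies in the Bose-Mesner algebra. So $(P^t\circ\Phi)\Phi$ is a scalar multiple of $\Phi$, and the diagonal shows that the scalar is $\psi_t$. The first two identities give
\begin{equation}
\label{eq:ranklow}
\dim\mathrm{Span}\{u_z\mid z\in B(x,t)\}\ge1/\psi_{2t}.
\end{equation}

On the support of $\mu$, put $\psi:=\lim_t\psi_t$. By \eqref{eq:orth}, $\int\psi_t\,d\mu\ge1/K$ for all $t$, so $\int\psi\,d\mu\ge1/K$. Choose an integer $m\ge1$ such that $\frac1{m+1}<\psi\le\frac1m$ on a set of positive measure. Then choose $t$ such that
\[
\Omega:=\bigl\{\varphi\in\mathrm{supp}\,\mu\ \big|\ (m+1)\psi>1,\ (m-1)\psi_{2t}<1\bigr\}
\]
has positive measure.

\emph{Step 2: entropy.}
Let $H_\tau$ be the entropy of the distribution $P^\tau(x,\cdot)$. It is independent of $x$, and of $n$ for large $n$. By Corollary~\ref{cor:ball}, $H_\tau\le\log\bigl(K\binom{\tau+k}{k}\bigr)$. Moreover,
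\[
H_{\tau+1}-H_\tau=\sum_zP(x,z)\,\mathrm{KL}\bigl(P^\tau(z,\cdot)\,\big\|\,P^{\tau+1}(x,\cdot)\bigr),
\]
where $\mathrm{KL}$ denotes relative entropy. By Pinsker's inequality, adjacent points $x,z$ satisfy
\[
\|P^\tau(x,\cdot)-P^\tau(z,\cdot)\|_1\le\varepsilon_\tau:=4\sqrt{k(H_{\tau+1}-H_\tau)} .
\]
Since $H_\tau$ grows at most logarithmically, $\liminf_\tau\varepsilon_\tau=0$.

\emph{Step 3: vanishing of minors.}
A \emph{type} is a matrix $(r(z_i,z_j))_{0\le i,j\le m}$, where $z_0,\ldots,z_m$ lie in a common ball of radius $t+1$ of $\X_n$. Passing to a subsequence, we may assume that the finite set of types is independent of $n$. Put
\[
g(\varphi):=\sum_{\text{types }(\alpha_{ij})}\det\bigl(\varphi(\alpha_{ij})\bigr).
\]
For $\varphi=\varphi_E$, each summand is a Gram determinant and lies in $[0,1]$.

We claim that $g=0$ on $\Omega$. Suppose that some summand is positive at $\varphi\in\Omega$. Choose idempotents $E_n$ of $\X_n$ with $\varphi_{E_n}\to\varphi$, and points $z_0,\ldots,z_m$ of that type. The Gram matrices of $u_{z_0},\ldots,u_{z_m}$ converge to a positive definite matrix. By \eqref{eq:Q} and Step 2,
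\[
\|(Q_{z_0,\tau}-\psi_\tau)u_{z_i}\|\le(2t+2)\varepsilon_\tau .
\]
Hence $Q_{z_0,\tau}-\psi_\tau$ has norm at most $c\,\varepsilon_\tau$ on the $(m+1)$-dimensional span of these vectors, with $c$ independent of $n$ and $\tau$. Taking traces gives $1\ge(m+1)(\psi_\tau-c\,\varepsilon_\tau)$. Let $n\to\infty$, and then let $\tau\to\infty$ along a sequence with $\varepsilon_\tau\to0$. We obtain $(m+1)\psi\le1$, a contradiction.

\emph{Step 4: exact vanishing in the finite schemes.}
The numbers $g(\varphi_E)$ are the eigenvalues of a fixed polynomial in the adjacency matrices with rational coefficients. So there are constants $q$ and $c_1\ge2$, independent of $n$, such that the numbers $q\,g(\varphi_E)$ lie in $[0,c_1]$ and are the eigenvalues of an integer matrix on $X_n$. The product of its nonzero eigenvalues is a positive integer. Hence, for $0<\delta<1$,
\[
\mu_n\{0<qg<\delta\}\le\frac{\log c_1}{\log(1/\delta)} .
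\]
The open set $\{|qg|<\delta,\ (m-1)\psi_{2t}<1\}$ contains $\Omega$. Taking $\delta$ small and using weak convergence, we get for large $n$
\begin{equation}
\label{eq:good}
\mu_n\{g=0,\ (m-1)\psi_{2t}<1\}\ge\mu(\Omega)/2 .
\end{equation}

Let $E$ belong to the set in \eqref{eq:good}, and let $x$ be any point. Since $g(\varphi_E)=0$, the vectors $u_z$ with $z\in B(x,t+1)$ span a space of dimension at most $m$. By \eqref{eq:ranklow}, those with $z\in B(x,t)$ already span a space $V_x$ of dimension at least $m$. So the two spans coincide, and $V_x=V_{x'}$ for adjacent $x,x'$. By connectedness, $m_E=m$.

Therefore $\X_n$ has at least $a|X_n|$ primitive idempotents, and so at least $a|X_n|$ classes, where $a:=\mu(\Omega)/(2m)$.

\emph{Step 5: conclusion.}
At most $a|X_n|/2$ classes have valency greater than $2/a$. The other classes, together with those of the generating graph, form a connected regular graph in which every closed neighbourhood has at least $a|X_n|/2$ points. Such a graph has diameter at most $6/a$. Hence every valency of $\X_n$ is at most $\max\{k,2/a\}^{6/a}$. This contradicts the choice of the $\X_n$.
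\end{proof}

\subsection{The main theorem and its applications}

\begin{theo}
\label{thm:main}
For all $k$ and $s$ there is a constant $K(k,s)$ with the following property. Let $\X$ be a finite commutative association scheme with a generating graph of valency $k$. If some set $F$ of at most $s$ vertices satisfies $b(F)<|F|$, then every valency of $\X$ is at most $K(k,s)$.
\end{theo}

\begin{proof}
Suppose that there are schemes $\X_n$ with such sets $F_n$, and that their largest valencies tend to infinity. Some connected component of $F_n$ also satisfies the inequality, so we may assume that $F_n$ is connected. Take base points in $F_n$ and pass to a limit $\X_\infty$ as in Subsection~\ref{sec:limit}. The limit contains a finite set $F$ with $b(F)<|F|$. By Theorem~\ref{thm:infinite}, its valencies are bounded by some $K$.

Take $\rho$ and $K'$ from Theorem~\ref{thm:local}. For large $n$, the classes of $\X_n$ of length at most $\rho$ have valency at most $K$. So all valencies of $\X_n$ are at most $K'$, a contradiction.
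\end{proof}

\begin{cor}
\label{cor:growth}
For all $k$ and $n$ there is a constant $K$ such that every finite commutative scheme with a generating graph of valency $k$ satisfies one of the following:
\begin{enumerate}[label=$(\roman*)$]
\item all valencies are at most $K$, and $|B(x,j)|\le K\binom{j+k}{k}$ for all $j$;
\item $|B(x,j)|\ge(1+1/k)^j$ for all $j\le n$.
\end{enumerate}
In particular, Babai's conjecture holds in every family of commutative schemes in which the graphs of smallest valency, for each fixed valency, have uniformly subexponential growth.
\end{cor}

\begin{proof}
Put $K:=K(k,(k+1)^n)$. If all valencies are at most $K$, then (i) holds by Corollary~\ref{cor:ball}. Otherwise Theorem~\ref{thm:main} gives $b(B(x,j))\ge|B(x,j)|$ for $j\le n$. Hence $|B(x,j+1)|\ge(1+1/k)|B(x,j)|$ for these $j$.
\end{proof}

\begin{cor}
\label{cor:schur}
Let $G$ be a finite solvable group of derived length at most $\ell$. If a commutative Schur ring over $G$ has a basic set of size $k_0$ that generates $G$, then all its basic sets have size bounded in terms of $k_0$ and $\ell$.
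\end{cor}

\begin{proof}
Let $S$ be the union of that basic set and its inverse, so that $k:=|S|\le2k_0$. The Cayley graph of $G$ with respect to $S$ is a generating graph of the associated scheme.

The free solvable group of rank $k$ and derived length $\ell$ is amenable. So it has a finite subset $F_0$, depending only on $k$ and $\ell$, with $\sum_\sigma|\sigma F_0\,\triangle\,F_0|<|F_0|$, where $\sigma$ runs over the free generators. Map the generators bijectively to $S$, and let $f(x)$ be the number of elements of $F_0$ mapping to $x\in G$. Then
\[
\sum_{j\ge1}b(\{f\ge j\})\le\sum_{\sigma\in S}\sum_{x\in G}|f(\sigma x)-f(x)|<|F_0|=\sum_{j\ge1}|\{f\ge j\}| .
\]
So some level set $F$ satisfies $b(F)<|F|\le|F_0|$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{Rem}
Commutativity cannot be dropped from Theorem~\ref{thm:main}. The $4$-valent graphs of Praeger-Xu~\cite{PX} have arbitrarily large subdegrees. Yet those with large parameters contain a butterfly subgraph with $80$ vertices and only $64$ edges leaving it. Their orbital schemes are imprimitive, so they do not contradict Babai's conjecture.
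\end{Rem}

\section{Further comments}
\label{sec:further}

(i) Suppose that a family of commutative schemes with $k_{\min}$ fixed violates Babai's conjecture. By Theorem~\ref{thm:main}, for each $s$, all sets of at most $s$ vertices satisfy $b(F)\ge|F|$ in the members of the family with sufficiently large $k_{\max}$. By Corollary~\ref{cor:ball}, the graphs nevertheless have only polynomially many distinct eigenvalues in terms of their diameter. We have not excluded such families. Doing so would rule out distance-regular graphs of fixed valency greater than two and arbitrarily large girth. So we expect that it needs arithmetic arguments like those of \cite{BDKM}.

\bigskip
\noindent
(ii) Theorem~\ref{thm:count} is sharp for general sets of classes. For undirected graphs, we do not know whether the exponent $k$ in Corollary~\ref{cor:ball} can be lowered to $\lfloor k/2\rfloor$, as it can for abelian groups.

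\bigskip
\noindent
(iii) It would be interesting to have explicit constants in Theorems~\ref{thm:local} and~\ref{thm:main}.

\end{document}
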